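# The denominator of the Deligne–Riemann–Roch isomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eriksson and Freixas i Montplet constructed the Deligne–Riemann–Roch isomorphism as an isomorphism of $\mathbb Q$-line bundles. We show that for projective families of relative dimension $n$ its denominator is the Todd number $\prod_p p^{\lfloor (n+1)/(p-1)\rfloor}$, and that this is optimal. The base may be singular, non-reduced, of mixed characteristic, or a stack. More generally, we determine which tautological determinants of cohomology are integrally isomorphic to intersection bundles.

## 1. Results

Let $f:X\to S$ be a flat surjective projective local complete intersection (lci) morphism of pure relative dimension $n$. Write $\lambda(E)=\det Rf_*E$. Write $\langle Q\rangle_{X/S}$ for Elkik's intersection bundle [El] of a polynomial $Q$ of degree $n+1$ in Chern classes.

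A *$\mathbb Q$-isomorphism* between line bundles $A,B$ is an isomorphism $A^N\to B^N$, identified with its powers. It is *integral* if it is induced by an isomorphism $A\to B$.

The main theorem of Eriksson and Freixas i Montplet [EF, Theorem A] gives a canonical isomorphism of $\mathbb Q$-line bundles
$$\mathrm{RR}_f(E):\lambda(E)\longrightarrow\langle \mathrm{ch}(E)\,\mathrm{td}(T_f)\rangle_{X/S}.$$
See [EF0] and [Xi] for earlier rational versions. Deligne's program also asks for the denominator of this isomorphism [EF0, Problem 2]. Put
$$d_n=\prod_p p^{\lfloor (n+1)/(p-1)\rfloor},\qquad d_0,d_1,d_2,d_3,\dots=2,12,24,720,\dots$$
The best previous results known to me are the following.

- Deligne [De] obtained the exponent $12$ for smooth curves.
- The construction in [EF] has an unspecified denominator that depends on a projective embedding.
- Pappas [Pa] proved the Riemann–Roch identity multiplied by $d_n$ as an equality of classes, along with its analogues in all degrees. He assumes that $X$ and $S$ are smooth quasi-projective varieties in characteristic $0$, and uses resolution of singularities and weak factorization. Matsumoto's version over any field [Ma] has denominators that depend on the embedding.
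- Rössler [Rö] constructed an Adams–Riemann–Roch isomorphism between determinant bundles, with exponent $2^{2n+2}$, for $f$ smooth, $E$ a line bundle and $2$ invertible.

Fix an embedding $X\subset\mathbb P=\mathbb P(V)$, with $V$ a vector bundle on $S$, and write $T_f=T_{\mathbb P/S}|_X-N_{X/\mathbb P}$. An integer polynomial in the Chern classes of $T_f$ and $E$ then defines a line bundle on $S$.

**Theorem 1.** *Let $S$ be any quasi-compact scheme or algebraic stack, and $E$ a vector bundle on $X$. Then $\mathrm{RR}_f(E)^{d_n}$ is induced by an isomorphism of line bundles*
$$\lambda(E)^{d_n}\xrightarrow{\ \sim\ }\big\langle d_n\,(\mathrm{ch}(E)\,\mathrm{td}(T_f))_{n+1}\big\rangle_{X/S}.$$
*No smaller exponent works for all families.*

This is a case of an exact criterion. Let $G=\prod GL_{r_i}$, with representation ring $R(G)$. Let $\mathcal U$ be the polynomial ring over $R(G)$ on symbols $\Lambda^jT,\Lambda^jT^\vee$ for $j\ge1$. An element $u=u(T,E)$ of $\mathcal U$ can be evaluated on a difference $T$ of vector bundles and on bundles $E_i$ of rank $r_i$. Put
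$$P_m(u)=(\mathrm{ch}(u)\,\mathrm{td}(T))_{m+1}\in\mathbb Q[c_j(T),c_k(E_i)].$$
Here $T$ has rank $m$, but all the $c_j(T)$ are independent variables. Call $u$ *$m$-integral* if $P_m(u)$ has integer coefficients. From $\mathrm{RR}_f$ and the splitting principle we get
$$\rho(u):\lambda(u(T_f,E))\longrightarrow\langle P_n(u)\rangle_{X/S}.$$

**Theorem 2.** *Let $S$ be as in Theorem 1. If $u$ is $n$-integral, then $\rho(u)$ is integral. If $u$ is not $n$-integral, no integer polynomial $Q$ satisfies $\lambda(u(T_f,E))\simeq\langle Q(T_f,E)\rangle$ for all families, even over $\mathbb P^1_{\mathbb C}$.*

For example, the BCOV isomorphism of [EF, §8.3] has no denominator.

**Corollary 3.** *Let $f$ be smooth and put $\lambda_{\rm BCOV}=\bigotimes_j\lambda(\Omega^j_{X/S})^{(-1)^jj}$. There is an isomorphism of line bundles*
$$\lambda_{\rm BCOV}^{12}\simeq\langle c_1(\Omega_{X/S})c_n(\Omega_{X/S})\rangle^{(-1)^n}.$$
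*If $K_{X/S}=f^*\omega$ and the fibres have Euler characteristic $\chi$, then $\lambda_{\rm BCOV}^{12}\simeq\omega^\chi$.*

**Scope.** The integral isomorphism is unique up to a root of unity in $\mathcal O(S)$. So the additivity, projection formula and duality of [EF] hold for it up to roots of unity. Taking $S$ to be a quasi-compact moduli stack of polarized schemes gives a choice compatible with base change and with polarized isomorphisms.

I do not prove that the root of unity can be chosen independently of the polarization. For morphisms that are only locally projective, which [EF] also allows, the theorems therefore hold locally on $S$. They hold globally if $f$ is smooth and $S$ is normal and Noetherian, by Lemma 4(d).

**Method.** The obstruction to integrality is a torsion class $\delta(X)$. By induction on $n$ it obeys the rules of intersection with divisors (§6), and it has bounded order (§7). We then construct, for each prime $p$, a compactification of $(X^p\smallsetminus\text{diagonal})/(\mathbb Z/p)$ that is flat and lci even in residue characteristic $p$. It shows that the obstruction is divisible by $p$ (§9), and hence zero.

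The divisibility argument is modelled on Quillen's [Qu]; see also [Vi]. Pappas also argues by induction on the relative dimension. Section 7 uses linkage in the spirit of Hironaka [Hk], and §8 uses a device of Kresch and Vistoli [KV]. For linear actions in characteristic $p$, weighted blow-ups related to §9 appear in [PRY] and [FL].

## 2. What is used from [EF0] and [EF]

As in those papers, $(C_m)$ means locally projective, faithfully flat, finitely presented and of pure relative dimension $m$. A morphism $Y'\to Y$ of $(C_m)$ schemes is *birational* if it is an isomorphism over a fibrewise dense open subset of $Y$. Thus $Y'$ may have extra components. The bundle $\mathbb P(E)$ parametrizes quotient lines.

**(E1) Standard isomorphisms** [EF0, §§6–8; EF, §2.4.6]. Intersection bundles of $(C_m)$ schemes have the following isomorphisms: multilinearity, symmetry, the Whitney formula, triviality of Chern classes above the rank, restriction to the zero scheme of a regular section, the projection formula, birational invariance, and decomposition along disjoint unions. These are isomorphisms of line bundles. They commute with base change and, as $\mathbb Q$-isomorphisms, with each other.

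**(E2) Formal isomorphisms** [EF0, §§5.4, 9; EF, §§2.4.4, 2.4.7]. By the splitting principle, an identity in Chern roots between characteristic classes of tensor constructions gives a $\mathbb Q$-isomorphism of intersection bundles. It commutes with base change and with the standard isomorphisms.

**(E3) Relative Riemann–Roch** [EF, §§5–7]. The isomorphisms $\mathrm{RR}$ exist for lci morphisms between such schemes. They are functorial in the virtual bundle and compatible with base change and composition.

- For $\pi:\mathbb P(E)\to Y$, with $Y$ any $(C_m)$ scheme, $\mathrm{RR}_\pi$ is built from standard and formal isomorphisms and commutes with birational invariance (§§6.1, 6.4).
- For a relative Cartier divisor $i:D\to Y$, $\mathrm{RR}_i(i^*F)$ is given by the Koszul resolution, formal isomorphisms and restriction to $D$ (§§5.1, 5.2).

**(E4) Bounded denominators** [EF, §§5.1, 5.2, 6.1, as recorded in §8.3]. For $X\subset\mathbb P^N_S$, a power of $\mathrm{RR}_f$ depending only on $N$ is an isomorphism of line bundles.

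## 3. Defects and generic sections

For $S$ Noetherian, let $H(S)$ be the group of isomorphism classes of line bundles equipped with a $\mathbb Q$-trivialization. A $\mathbb Q$-isomorphism $A\to B$ defines a class in $H(S)$, with underlying bundle $B\otimes A^{-1}$. We call this class its *defect*. Defects add under composition and tensor product. The defect vanishes exactly when the $\mathbb Q$-isomorphism is integral.

A *generic extension* of $S$ is an open $S'\subset\mathbb A^k_S$ whose complement has codimension $\ge2$ in each fibre. A composite of generic extensions is again one.

**Lemma 4.**

(a) *The restrictions $H(\mathbb P^1_S)\to H(S)$ at $0$ and $\infty$ agree.*

(b) *For a generic extension $S'$, the map $H(S)\to H(S')$ is injective.*

(c) *For $S'\to S$ finite flat of degree $d$, the kernel of this map is killed by $d$.*

(d) *If $S$ is normal, a class that vanishes at the generic points vanishes.*

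*Proof.* (a) A torsion line bundle on $\mathbb P^1_S$ comes from $S$, and $\mathcal O(\mathbb P^1_S)=\mathcal O(S)$.

(b) The complement of $S'$ has depth $\ge2$. So a trivialization on $S'$ extends, with its inverse, to $\mathbb A^k_S$. Restrict it to the zero section.

(c) Take norms.

(d) A rational section with a power that is a trivialization is itself a trivialization. ∎

**Reduction of the base.** It suffices to prove Theorem 2 for $S$ quasi-projective over $\mathbb Z$. Split $S$ into finitely many open and closed parts and take $k\gg0$. Then $X\subset\mathbb P(V)$ and the quotients $f^*f_*E_i(k)\to E_i(k)$ are pulled back from a stack $[\mathcal Q/G']$. Here $\mathcal Q$ is open in a product of relative Quot schemes over a Hilbert scheme, and $G'$ is a product of groups $GL_r$.

Let $F$ be the corresponding product of spaces of $r\times(r+1)$ matrices of maximal rank. Then $(\mathcal Q\times F)/G'$ is quasi-projective over $\mathbb Z$. It is open in a vector bundle over $[\mathcal Q/G']$, with complement of fibrewise codimension $2$. So the proof of Lemma 4(b) applies.

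From now on bases are Noetherian schemes with an ample line bundle. A *family* is a flat surjective projective lci $S$-scheme of pure relative dimension, and "dimension" means relative dimension. A line bundle is *very ample* if it comes from an embedding into some $\mathbb P^N_S$. Its *generic section* is $\sum t_js_j$, where the $s_j$ are the coordinates and the $t_j$ are new variables.

The following facts are used repeatedly, each after a generic extension.

- A generic divisor in a family of positive dimension is a family. Indeed, vanishing on a component of a fibre imposes at least two linear conditions.
- The intersection of $k$ generic divisors misses any given closed subset with fibres of dimension $\le k-2$.

## 4. Universal isomorphisms are integral

**Lemma 5.** *Suppose that to each $(C_m)$ scheme $Y/S$ with line bundles $L_1,\dots,L_k$ is attached an element $a(Y,L)\in\mathcal O(S)^\times\otimes\mathbb Q$. Suppose that $a$ is compatible with isomorphisms and base change, multiplicative in disjoint unions, and invariant under birational pull-back. Then $a=1$.*

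*Proof.* We may assume $S$ local. Note that $a$ is constant in families over $\mathbb P^1_S$. We use induction on $m$.

Let $m=0$, so $Y=\operatorname{Spec}\mathcal A$ and the $L_i$ are trivial. On $\mathbb P^1_S$, the algebra $\mathcal O+\mathcal A(-\infty)\subset\mathcal A\otimes\mathcal O$ degenerates $Y$ to a trivial square-zero extension. That scheme is defined over $\mathbb Z$, and $\mathbb Z^\times\otimes\mathbb Q$ is trivial.

Let $m>0$, and let $D\subset Y$ be a relative Cartier divisor with normal bundle $N$. Blow up $D\times\infty$ in $Y\times\mathbb P^1$, and twist $L_i$ by the exceptional divisor $F=\mathbb P(N^\vee\oplus\mathcal O)$. The fibre at $\infty$ receives a birational map from $Y\sqcup F$. Hence
$$a(Y,\dots,L_i,\dots)=a(Y,\dots,L_i(D),\dots)\cdot a(F,\dots).$$
The last factor is an invariant of the same kind of $(D,L|_D,N)$, so it is $1$ by induction.

Every line bundle is a difference of relative Cartier divisors, so we may assume all $L_i$ trivial. Finally, contracting $Y$ to a section gives a birational map $Y\sqcup\mathbb P^m_S\to\mathbb P^m_S$. Hence $a(Y)=1$. ∎

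By *data* on $Y$ we mean finitely many vector bundles with flags of subbundles, all of fixed ranks. An *expression* is a rule assigning to the data a line bundle $\langle Q\rangle_{Z/S}$, where:

- $Z$ is $Y$, or $\mathbb P(E)$ for one of the bundles $E$;
- $Q$ is an integer polynomial in Chern classes of tensor constructions on the data and $\mathcal O(1)$, and of $K=\ker(E\to\mathcal O(1))$.

Its *symbol* is the push-forward of $Q$ to $Y$, as a polynomial in Chern roots. A $\mathbb Q$-isomorphism between expressions is *universal* if it is defined for all $(C_m)$ schemes with data, and commutes with isomorphisms, base change, disjoint unions and birational invariance.

**Lemma 6.** *A universal isomorphism between expressions with the same symbol is integral on every family.*

*Proof.* Birational invariance is integral, so the defect is unchanged by birational pull-back.

Let $E$ be a graded piece of the data, of rank $r\ge2$. Twist it to be globally generated and take a generic section $s$. After a generic extension, the fibres of the zero scheme of $s$ have dimension $\le m-r+1$. The scheme
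$$Y'=\{(y,\ell):\ell\subset E_y\text{ a line},\ s(y)\in\ell\}$$
is locally cut out by $r-1$ equations in the bundle of lines, and its fibres have dimension $m$. So it is a family birational to $Y$. Repeating this, we may assume that all flags are refined to complete flags. The Rees construction over $\mathbb P^1_S$ and Lemma 4(a) then reduce us to direct sums of line bundles $L_i$.

In that case standard isomorphisms rewrite an expression in terms of the $c_1(L_i)$ and $h=c_1(\mathcal O(1))$. On $\mathbb P(E)$, the nowhere vanishing section of $E^\vee(1)$ trivializes its top Chern class. This lowers the exponents of $h$ below the rank of $E$, and the projection formula then removes $h$.

So each expression is isomorphic to the intersection bundle of its symbol by a composite of standard isomorphisms. We obtain an integral universal isomorphism between the two expressions. By Lemma 5 it coincides with the given one. ∎

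## 5. Rules for the Riemann–Roch defect

Consider the following moves on pairs $(A,B)$ of vector bundles, and their inverses:

- applying an isomorphism;
- adding a common summand;
- replacing a summand that is the middle of a short exact sequence by the sum of the two ends.

A *frame* of a family $Y$ is a pair $(A,B)$ with a chain of moves from $(T_{\mathbb P/S}|_Y,N_{Y/\mathbb P})$. The identifications of tangent complexes under a change of embedding or a composition are chains of such moves, given by the usual tangent and normal sequences (see [EF0, Lemma 9.2]).

Let $Y$ have dimension $m$ and let $u$ be $m$-integral. A frame defines $\rho(u)$, with $T=A-B$. Let $\delta_Y(u)\in H(S)$ be its defect. We must show that it is zero.

We need two operations. For a line bundle variable $L$, put
$$D_Lu=(1-L^{-1})\,u(T-L,E).$$
These operators commute. Since $\mathrm{ch}(1-L^{-1})\,\mathrm{td}(T)=c_1(L)\,\mathrm{td}(T-L)$, we have
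$$P_m(D_Lu)=c_1(L)\cdot P_{m-1}(u)(T-L,E).$$
Hence $D_Lu$ is $m$-integral if and only if $u$ is $(m-1)$-integral.

Next let $\pi:\mathbb P(E_1)\to Y$ have relative dimension $e$, and let $v=v(T,K,\mathcal O(1),E_2,\dots)$. Define $\pi_\#v$ by substituting $T+T_\pi$ for $T$ and applying the push-forward $\pi_*:R(GL_e\times\mathbb G_m)\to R(GL_{e+1})$. The classical Riemann–Roch formula for projective bundles gives
$$P_m(\pi_\#v)=\pi_*\big(P_{m+e}(v)(T+T_\pi)\big).$$
So $\pi_\#$ takes $(m+e)$-integral elements to $m$-integral ones.

**Proposition 7.** *The class $\delta_Y(u)$ is independent of the frame and of the formal isomorphisms used, and commutes with base change. Moreover:*

(R1) *It is additive in $u$. It is unchanged when a bundle that is filtered, trivial, or a monomial in other line bundles is replaced in $u$ by the corresponding formula.*

(R2) *If $D\subset Y$ is a relative Cartier divisor and $L=\mathcal O(D)$, then $\delta_Y(D_Lu)=\delta_D(u)$.*

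(R3) *$\delta_{\mathbb P(E_1)}(v)=\delta_Y(\pi_\#v)$.*

*Proof.* An identity of characters comes from exact sequences of representations over $\mathbb Z$ [Se]. It therefore gives an isomorphism of virtual bundles compatible with pull-back.

Each assertion compares two isomorphisms $\rho,\rho'$. Their sources are identified as line bundles by such isomorphisms, by the Koszul resolution, or by composition of direct images. It suffices to show that the resulting map $\rho'\rho^{-1}$ between their targets is integral.

For a move, a change of formal isomorphism, or (R1), this map is composed of formal isomorphisms and Whitney isomorphisms of natural exact sequences. For (R3) it also involves $\mathrm{RR}_\pi$, by (E3). These composites make sense for arbitrary bundles $A,B$ on any $(C_m)$ scheme, with no reference to its tangent complex. So they are universal, and Lemma 6 applies.

For (R2), use the frame $(A,B\oplus L)|_D$. By (E3), the map is composed of formal isomorphisms and one restriction to $D$. Formal isomorphisms commute with restriction. So the map is a universal isomorphism
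$$\langle P_m(D_Lu)\rangle_{Y/S}\to\langle c_1(L)P_{m-1}(u)\rangle_{Y/S}$$
followed by restriction. Both are integral. ∎

**Lemma 8.** *If $Y$ has dimension $0$, then $\delta_Y(u)=0$.*

*Proof.* Embed $Y$ in a product of Grassmannians from which the $E_i$ are pulled back. We may then take $S$ to be the lci locus of the Hilbert scheme of points. Finite lci schemes are unobstructed and smoothable, so $S$ is smooth over $\mathbb Z$ and $Y$ is generically étale.

By Lemma 4(d) we may assume that $Y$ is étale over a field. Then $(0,0)$ is a frame and the $E_i$ are trivial. So $\delta_Y(u)$ is the defect of $\mathrm{RR}(\mathcal O_Y)^a$, where $a$ is the rank of $u$. The coefficient of $c_1(T)$ in $P_0(u)$ lies in $a/2+\mathbb Z$, so $a$ is even. Finally, $\mathrm{RR}(\mathcal O_Y)^2$ is the discriminant of the trace form [EF, §8.1.5], which is integral. ∎

## 6. The inductive step: intersection with divisors

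**From here through §9, fix $n\ge1$ and assume that all defects $\delta_Y(u)$ vanish when $\dim Y<n$.** Let $J\subset\mathcal U$ be the ideal generated by the elements of rank $0$ in $R(G)$.

**Lemma 9.** *Let $Y$ have dimension $m=n-1+r$ with $r\ge0$, and let all $E_i=L_i$ be line bundles. If $u\in J^r$ is $m$-integral, then $\delta_Y(u)=0$.*

*Proof.* We use induction on $r$, the case $r=0$ being our assumption. Writing each $L_i$ as a quotient of very ample bundles, we may assume by (R1) that the $L_i$ are very ample.

Let $u^{(i)}$ be $u$ with $L_1,\dots,L_i$ set equal to $1$. Since $u\in J$, we have $u=\sum_i(u^{(i-1)}-u^{(i)})$. The $i$-th term is $m$-integral, lies in $J^r$, and is divisible by $1-L_i^{-1}$. So it equals $D_{L_i}u_i$ with $u_i\in J^{r-1}$ and $u_i$ being $(m-1)$-integral. Apply (R2) to a generic divisor of $L_i$. ∎

**Lemma 10.** *If $\dim Y=n$ and $w\in J$ is $n$-integral, then $\delta_Y(w)=0$.*

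*Proof.* Let $\pi:Z\to Y$ be the bundle of complete flags in all the $E_i$. It is a tower of projective bundles, with tautological line bundles $H_j$ and relative dimensions $e_j$. Put $e=\sum e_j$ and
$$\sigma=\prod(1-H_j^{-1})^{e_j},\qquad \mathbf D=\prod D_{H_j}^{e_j},\qquad\Theta=\pi_\#\mathbf D.$$
We have $\pi_*\sigma=1$. The operator $\Theta$ is $R(G)$-linear and preserves $n$-integrality.

When the $E_i$ are trivial, $\sigma$ is the class of a point of the flag variety, so it kills classes of rank $0$. Hence $\Theta\equiv1$ modulo $J$, and $(1-\Theta)^k\mathcal U\subset J^k$. Write
$$w=\Theta w'+w'',\qquad w'=\sum_{k=0}^{n+1}(1-\Theta)^kw\in J,\qquad w''=(1-\Theta)^{n+2}w\in J^{n+2}.$$

On $Z$ all variables are line bundles, and $\mathbf Dw'\in J^{e+1}$. So $\delta_Y(\Theta w')=0$ by (R3) and Lemma 9.

Also $w''=\pi_\#v$ with $v=\sigma\,w''(T-T_\pi)\in J^{n+e+2}$. For degree reasons $P_{n+e}(v)=0$. So (R3) and Lemma 9 give $\delta_Y(w'')=0$. ∎

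An $n$-integral element $u$ is the sum of its value on trivial bundles $E_i$ and an $n$-integral element of $J$. So it remains to treat elements that depend only on $T$.

**Fix an $n$-integral $u=u(T)$.** For families $X$ of dimension $n$ and $Y$ of dimension $n+r$, put
$$\delta(X)=\delta_X(u),\qquad\delta(Y;L_1\cdots L_r)=\delta_Y(D_{L_1}\cdots D_{L_r}u).$$
Below we write Picard groups additively and omit pull-backs.

**Proposition 11.**

(C1) *$\delta(Y;-)$ is a homomorphism $\operatorname{Sym}^r\operatorname{Pic}(Y)\to H(S)$.*

(C2) *For a relative Cartier divisor $D\subset Y$, we have $\delta(Y;[D]\,c)=\delta(D;c)$.*

(C3) *Let $Z\to Y$ be a projective bundle of relative dimension $e$, let $h=\mathcal O(1)$, and let $c$ come from $Y$. Then $\delta(Z;h^ec)=\delta(Y;c)$, and $\delta(Z;h^kc)=0$ for $k<e$.*

*Proof.* For (C1), the element $(D_{L\otimes L'}-D_L-D_{L'})u$ lies in $J^2$, so Lemma 9 gives linearity. Rule (C2) is (R2).

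For (C3), we may take $c$ to be a monomial in very ample bundles and cut $Y$ by generic divisors. If $k<e$, we can cut down to dimension $n-1$, and (R3) gives zero. If $k=e$, we reach $\dim Y=n$ and $c=1$. Then $\delta(Z;h^e)=\delta_Y(\pi_\#D_h^eu)$. As in Lemma 10, $\pi_\#D_h^eu\equiv u$ modulo $J$, so that lemma gives $\delta(Y)$. ∎

## 7. Mild singularities and bounded order

Call a family $X$ of dimension $n$ *mild* if:

1. it is cut out by a regular sequence of sections of line bundles $V_1,\dots,V_r$ on a smooth quasi-projective $S$-scheme;
2. every singular point of a geometric fibre is formally a hypersurface
$$x_1x_2+q(x_3,\dots,x_{n+1})+(\text{terms of order}\ge3)=0,$$
with $q$ a quadratic form.

**Lemma 12.** *After a generic extension, every $\delta(X)$ is an integer combination of classes $\delta(X')$ with $X'$ mild.*

*Proof.* Consider $\delta(Y;c)$ with $c$ a monomial in very ample bundles. Embed $Y$, with codimension $e+1$, in a product of projective spaces to which these bundles extend. Let $Y'$ be the blow-up along $Y$, and $F$ its exceptional divisor. Both are families, and $\mathcal O(-F)|_F=h$. By (C3) and (C2),
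$$\delta(Y;c)=\delta(F;h^ec)=(-1)^e\delta(Y';[F]^{e+1}c).$$
The non-smooth locus of $Y'/S$ lies in the part of $F$ above the non-smooth locus of $Y/S$. So its fibrewise codimension is larger by at least one.

Starting from $X$ and using (C1), after $n+2$ steps we have a combination of terms $\delta(Y;V_1\cdots V_r)$ in which this codimension is at least $n+2$. By (C1) we may take the $V_i$ very ample, with sections separating $2$-jets. Their generic sections cut out a family $X'$ in the smooth locus of $Y$, and $\delta(Y;V_1\cdots V_r)=\delta(X')$.

It remains to check condition 2. Fix a smooth geometric point $y$ of $Y$. The sections vanish at $y$ in codimension $r$. Their differentials then have corank $\ge2$ in further codimension $2(n+2)$, and corank $1$ in further codimension $n+1$.

In the latter case $X'$ is locally a hypersurface in $n+1\ge2$ variables, with arbitrary quadratic part. Being the square of a linear form is a proper closed condition on that part. Every other quadratic form splits off a hyperbolic plane, in any characteristic. So condition 2 fails at $y$ in codimension $\ge\dim Y+2$. It therefore holds everywhere after a generic extension. ∎

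**Lemma 13.** *There is an integer $M\ge1$, depending only on $n$ and $u$, such that $M\delta(X)=0$ for all families $X$ of dimension $n$ over all bases.*

*Proof.* We may assume $X$ mild. Its tangent spaces have dimension $\le n+1$. So the subschemes of length two of a geometric fibre form a set of dimension $\le2n$.

Take $2n+3$ generic sections of a very ample bundle. They fail to separate a given subscheme of length two in codimension $2n+2$. After a generic extension they therefore embed $X$ in $\mathbb P^{2n+2}_S$. Now (E4) bounds the denominator of $\mathrm{RR}_f$. Lemma 6 bounds that of the formal isomorphism entering $\rho(u)$. ∎

## 8. Orbifolds

Fix a prime $p$ and a base $S$. Put
$$\bar H=\varinjlim H(S')\otimes\mathbb Z_{(p)},$$
where $S'$ runs over the generic extensions of $S$, ordered by adding variables and shrinking. Let $\Delta\subset\bar H$ be the submodule generated by the classes $\delta(X)$ of families of dimension $n$ over these $S'$. Then $H(S)\otimes\mathbb Z_{(p)}$ injects into $\bar H$, and $M\Delta=0$.

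An *orbifold* will mean a proper flat lci algebraic stack $\mathcal Y$ over some $S'$, of pure dimension, with finite inertia and projective coarse space. It is equipped with a line bundle $\mathcal L$ on whose fibres the stabilizers act faithfully, and the stabilizers are required to have order prime to $p$.

The stabilizers are thus groups $\mu_j$, so $\mathcal Y$ is tame. A prime-to-$p$ power of any line bundle descends to the coarse space [Al, Theorem 10.3]. Hence very ample bundles on the coarse space generate $\operatorname{Pic}(\mathcal Y)\otimes\mathbb Z_{(p)}$. Divisors and projective bundles are given the pull-back of $\mathcal L$.

**Proposition 14.** *The symbol $\delta(\mathcal Y;c)$ extends to orbifolds, with values in $\Delta$, so that* (C1)–(C3) *hold.*

*Proof.* Call $\mathcal Y$ *small* if its locus of nontrivial stabilizers has codimension $\ge n+3$ in the fibres over the fixed base $S$. Generic divisors in a small orbifold are small, and so are projective bundles over it. A small orbifold of dimension $\le n+1$ becomes a family after shrinking $S'$, because the image of that locus has fibrewise codimension $\ge2$.

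Let $\mathcal Y$ be small of dimension $n+r$, and let $A_1,\dots,A_r$ be very ample on its coarse space. Their generic sections cut out a family $X$. Put $\delta(\mathcal Y;A_1\cdots A_r)=\delta(X)$.

All but the $i$-th section cut out a family $Y_i$ of dimension $n+1$, and $\delta(X)=\delta(Y_i;A_i)$. So the definition is independent of the $i$-th section and additive in $A_i$. It therefore extends $\mathbb Z_{(p)}$-linearly, which gives (C1), and
$$\delta(\mathcal Y;L\,A_2\cdots A_r)=\delta(Y_1;L)\quad\text{for every line bundle }L.$$
Taking $L=\mathcal O(\mathcal D)$ gives (C2) for a small divisor $\mathcal D$. For (C3), cut $\mathcal Y$ down to dimension $n$ by generic divisors and apply Proposition 11.

For arbitrary $\mathcal Y$, let $\mathcal Y^+=\mathbb P(\mathcal O^{\oplus(n+3)}\oplus\mathcal L^{\oplus(n+3)})$. Its nontrivial stabilizers lie on the two coordinate subbundles, so it is small. Put
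$$\delta(\mathcal Y;c)=\delta(\mathcal Y^+;h^{2n+5}c).$$
For small $\mathcal Y$ this agrees with the first definition, by (C3). The rules follow because $\mathcal Y\mapsto\mathcal Y^+$ commutes with passing to divisors and projective bundles. ∎

**Lemma 15.** *Let $X$ be a family of dimension $n$. Let $\mathcal B$ be a graded $\mathcal O_X$-algebra that is locally polynomial on generators of positive degrees $w_0,\dots,w_e$, all prime to $p$. Put $\mathcal P=[(\operatorname{Spec}\mathcal B\smallsetminus X)/\mathbb G_m]$ and $\xi=\mathcal L=\mathcal O(1)$. Then*
$$\delta(\mathcal P;\xi^e)=\frac{\delta(X)}{w_0\cdots w_e},\qquad\delta(\mathcal P;\xi^{e-j}b)=0\quad\text{for } b\in\operatorname{Sym}^j\operatorname{Pic}(X),\ 1\le j\le e.$$

*Proof.* We first show that if a line bundle $A$ on an orbifold $\mathcal Y$ is generated by $l+1$ sections, then
$$\delta(\mathcal Y;A^{l+1}c)=0.\tag{1}$$
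By (C3) we may assume that $\ker(\mathcal O^{l+1}\to A)$ has a complete flag. The section $\mathbb P(A)\subset\mathcal Y\times\mathbb P^l$ is then reached by a chain of relative hyperplanes, whose classes extend to $\mathcal Y\times\mathbb P^l$. So the left side of (1) has the form $\delta(\mathcal Y\times\mathbb P^l;h^{l+1}c')$. Cutting by $l$ coordinate hyperplanes makes $h$ trivial, which proves (1).

Let $Z\to X$ be the bundle of complete flags in the graded pieces of $\mathcal B_+/\mathcal B_+^2$. Let $m_0,\dots,m_e$ be the line bundles of these flags. By (C3) there is a monomial $\eta$ such that $\delta(Z;\eta)=\delta(X)$ and $\delta(\mathcal P;c)=\delta(\mathcal P_Z;c\eta)$.

Adjoin $N$ variables of degree $1$ to $\mathcal B_Z$, and let $\mathcal P'$ be the resulting orbifold. Then $\mathcal P_Z$ is cut out of $\mathcal P'$ by $N$ divisors of class $\xi$. On the other hand, we can kill the generators of $\mathcal B_Z$ one at a time, in order of increasing degree. This reaches $\mathbb P^{N-1}_Z$ through divisors of classes $w_i\xi-m_i$.

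Divide $\xi^{N+e-j}$ by $\prod(w_i\xi-m_i)$ as polynomials in $\xi$. The quotient is
$$Q=(w_0\cdots w_e)^{-1}\xi^{N-1-j}+(\text{lower powers of }\xi).$$
The remainder has degree $\ge N-j$ in the $m_i$. Each $m_i$ is a difference of globally generated bundles, so by (1) the remainder contributes nothing for large $N$. Thus
$$\delta(\mathcal P;\xi^{e-j}b)=\delta(\mathbb P_Z^{N-1};Q\,b\,\eta),$$
and (C3) gives both formulas. ∎

## 9. A cyclic power in every characteristic

Let $\zeta$ be a primitive $p$-th root of unity, let $S$ be a base over $\mathbb Z[\zeta]$, and let $X$ be a mild family over $S$. In this section we prove
$$\delta(X)\in p\Delta.\tag{2}$$
Let $Y$ be the smooth scheme in which sections of $V_1,\dots,V_r$ cut out $X$.

For $i\in\mathbb Z/p$ put $a_i=1+\zeta+\dots+\zeta^{i-1}$, so that $a_{i+1}=\zeta a_i+1$. For $i\ne j$, the difference $a_i-a_j$ is a unit of $\mathbb Z[\zeta]$. Consider the union of $p$ lines
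$$\Gamma=\Big\{\prod_i(z-a_it)=0\Big\}\subset\mathbb A^2_S.$$
It is finite and flat of degree $p$ over the $t$-line.

Let $\operatorname{Res}(X)$ be the Weil restriction, which parametrizes pairs $(t,\gamma:\Gamma_t\to X)$. Where $t$ is invertible it is $\mathbb G_m\times X^p$. Its fibre at $t=0$ is the scheme $\operatorname{Jet}(X)$ of jets modulo $z^p$.

The Weil restrictions of affine opens of $X$ cover $\operatorname{Res}(X)$. In affine coordinates,
$$\gamma(z)=y_0+y_1z+\dots+y_{p-1}z^{p-1},$$
with vector coefficients $y_j$. Scaling $(t,z)$ gives a $\mathbb G_m$-action, which we normalize by $\deg t=-1$ and $\deg y_j=j$. Let $U\subset\operatorname{Res}(X)$ be the open set of nonconstant maps, given by $(y_1,\dots,y_{p-1})\ne0$. Put
$$\mathcal W=[U/\mathbb G_m],\qquad\xi=\mathcal L=\mathcal O(1).$$

**Lemma 16.** *$\operatorname{Res}(X)$ is flat and lci over $\mathbb A^1_S$, of pure dimension $pn$. The stack $\mathcal W$ is an orbifold of dimension $pn$ over $S$.*

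*Proof.* The scheme $\operatorname{Res}(X)$ is locally cut out by $pr$ equations in $\operatorname{Res}(Y)$, which is smooth over $\mathbb A^1_S$ of dimension $p(n+r)$. So the first claim follows if the geometric fibres of $\operatorname{Jet}(X)$ have dimension $\le pn$.

Every component contains a constant jet, by scaling. It suffices to consider the constant jet at a singular point. Give the coefficients of $x_1(z),x_2(z)$ weight $1$, and all other coordinates weight $2$. The initial forms of the $p$ equations are then the coefficients of $x_1(z)x_2(z)$ modulo $z^p$. Their zero set is
$$\{\operatorname{ord}x_1+\operatorname{ord}x_2\ge p\},$$
a union of linear spaces of codimension $p$. This gives the bound.

Evaluation on the $p$ lines is an affine $\mathbb G_m$-invariant morphism $\operatorname{Res}(X)=\operatorname{Spec}\mathcal A\to X^p$. The degree-zero part $\mathcal A_0$ is generated by the coordinates of the $t^jy_j$. These are linear combinations of the $\gamma(a_it)$, because the Vandermonde matrix of the $a_i$ is invertible. So $\mathcal A_0$ is a quotient of $\mathcal O_{X^p}$.

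Hence $\mathcal W$ is the stacky Proj of $\mathcal A_{\ge0}$, and its coarse space is projective over $X^p$. Its stabilizers are groups $\mu_j$ with $j<p$. ∎

**Lemma 17.** $\delta(\mathcal W;\xi^{(p-1)n})=-((p-1)!)^{-n}\,\delta(X)$.

*Proof.* The relative Cartier divisor $\mathcal E=\{t=0\}\subset\mathcal W$ has class $-\xi$. It lies in
$$\mathcal P=[(\operatorname{Jet}(Y)|_X\smallsetminus X)/\mathbb G_m].$$
This is an orbifold as in Lemma 15, with $n+r$ generators in each degree $1,\dots,p-1$.

We obtain $\mathcal E$ from $\mathcal P$ by requiring, successively for $j=1,\dots,p-1$, that the coefficient of $z^j$ vanish in each equation of $X$. Once the lower coefficients vanish, this coefficient is a section of $V_i\otimes\mathcal O(j)$.

By Lemma 16, these $(p-1)r$ equations form a regular sequence at the constant jets of each geometric fibre. Every component of an intermediate cone contains a constant jet. So each step is a relative Cartier divisor. By (C2) and Lemma 15,
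$$\delta(\mathcal E;\xi^{(p-1)n-1})=\delta\Big(\mathcal P;\ \xi^{(p-1)n-1}\prod_{i,j}(j\xi+V_i)\Big)=\frac{((p-1)!)^r}{((p-1)!)^{n+r}}\,\delta(X).$$
One more use of (C2) gives the lemma. ∎

The map $(t,z)\mapsto(\zeta t,z-t)$ has order $p$ and permutes the lines of $\Gamma$ cyclically. It induces an automorphism $\tau$ of $U$, namely
$$(t,\gamma(z))\mapsto(\zeta t,\gamma(z+t)),$$
which commutes with $\mathbb G_m$. Put $U'=U/\tau$ and $\mathcal W'=[U'/\mathbb G_m]$.

**Lemma 18.** *$\mathcal W'$ is an orbifold, and $\mathcal W$ is a relative divisor of degree $p$ in a projective bundle $\mathbb P(\mathcal F)\to\mathcal W'$, with $\mathcal F$ of rank $2$.*

*Proof.* Work locally on $U'$. Write $U=\operatorname{Spec}B$ and $B'=B^\tau$. The function $t$ is a nonzerodivisor and $\tau\equiv1$ modulo $t$. So $\partial=(\tau-1)/t$ is a $B'$-linear operator on $B$. With the convention $y_p=0$,
$$\partial t=\zeta-1,\qquad\partial y_j\equiv(j+1)y_{j+1}\pmod t.\tag{3}$$

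*Step 1: a criterion for a generator* (as in [KL]). Suppose $w\in B$ is such that $(\tau^iw-w)/t$ is a unit for $0<i<p$. We claim that $1,w,\dots,w^{p-1}$ is a basis of $B$ over $B'$.

For $b\in B$, there is a unique polynomial over $B[1/t]$ of degree $<p$ taking the value $\tau^ib$ at $\tau^iw$ for all $i$. By uniqueness it is $\tau$-invariant. Its Newton coefficients are
$$b_0=b,\qquad b_k=\frac{\tau b_{k-1}-b_{k-1}}{\tau^kw-w},$$
and these lie in $B$. So the polynomial has coefficients in $B'$. Its existence and uniqueness prove the claim.

*Step 2: locally there is $b\in B$ with $\operatorname{Tr}(t^{1-p}b)=1$.* Where $t$ is invertible the action is free, so the cover is étale and the trace is surjective.

At a point with $t=0$, some $\partial w$ is a unit, by (3). Indeed, if the residue characteristic is not $p$, take $w=t$. Otherwise take a suitable coordinate of a $y_j$ for which $y_{j+1}\ne0$. Since
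$$(\tau^iw-w)/t\equiv a_i\,\partial w\pmod t,$$
Step 1 applies near this point. By Euler's trace formula we may take
$$b=t^{p-1}w^{p-1}\Big/\prod_{0<i<p}(w-\tau^iw).$$

*Step 3: the embedding.* We have
$$t^{p-1}\partial^{p-1}=\prod_{i=0}^{p-2}(\zeta^{-i}\tau-1)=(-1)^{p-1}\sum_{j=0}^{p-1}\zeta^j\tau^j.$$
Hence $\partial^{p-1}b=\pm\operatorname{Tr}(t^{1-p}b)$. So locally on $U'$ there is an element $w=\pm\partial^{p-2}b$ with $\partial w=1$.

Then $\tau^iw=w+a_it$, and Step 1 shows that $B=B'[w]$ is free of rank $p$. The sheaf
$$\mathcal F=\ker\partial^2=B'\oplus B'w$$
is a globally defined $\mathbb G_m$-equivariant bundle of rank $2$. It embeds $U$ in $\mathbb P(\mathcal F)$ as a relative divisor of degree $p$.

Since $U\to U'$ is faithfully flat, $U'$ is flat over $S$. Its fibres are lci, because those of $U$ are lci and are Cartier divisors in $\mathbb P^1$-bundles over them. The coarse space of $\mathcal W'$ is the quotient of that of $\mathcal W$ by $\tau$, so it is projective.

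*Step 4: stabilizers.* The stabilizers on $U'$ are finite, because $U\to U'$ is finite. We must show that none contains $\mu_p$.

Where $t\ne0$, the stack $\mathcal W'$ is the quotient of $X^p\smallsetminus\text{diagonal}$ by the free cyclic action, so it is a scheme. Suppose then that $\mu_p$ fixes the image $x'$ of a geometric point $x$ with $t=0$. The point $x$ is the only point above $x'$.

If the characteristic is not $p$, then $\mu_p$ fixes $x$, contrary to Lemma 16.

In characteristic $p$, the Euler vector field at $x$ is tangent to the fibre above $x'$. The tangent space of this fibre is spanned by $\partial$, since $B=B'[w]$. By (3), there is a scalar $c$ such that
$$jy_j=c\,(j+1)y_{j+1}\quad\text{at }x,\qquad1\le j\le p-1.$$
Descending from $j=p-1$ gives $y_{p-1}=\dots=y_1=0$. This contradicts $x\in U$. ∎

The class of $\mathcal W$ in $\mathbb P(\mathcal F)$ is $ph+\ell$ with $\ell\in\operatorname{Pic}(\mathcal W')$, and $\xi$ comes from $\mathcal W'$. So (C2) and (C3) give
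$$\delta(\mathcal W;\xi^{(p-1)n})=p\,\delta(\mathcal W';\xi^{(p-1)n})\in p\Delta.$$
Together with Lemma 17, this proves (2).

## 10. Proofs of the main results

**Integrality in Theorem 2.** We use induction on $n$, starting from Lemma 8. By Lemma 10 we may take $u=u(T)$. Let $M$ be the least integer as in Lemma 13, and suppose that a prime $p$ divides $M$.

Let $X/S$ be mild, and put $S_1=S\otimes\mathbb Z[\zeta]$. By (2) and $M\Delta=0$, the class $(M/p)\delta(X)$ vanishes in $H(S_1)\otimes\mathbb Z_{(p)}$. This class is killed by $p$, and $S_1\to S$ has degree $p-1$. By Lemma 4(c) it vanishes in $H(S)$.

By Lemma 12, $M/p$ then kills $\delta(X)$ for every family $X$ of dimension $n$. This contradicts the minimality of $M$. Hence $M=1$. ∎

**The converse in Theorem 2.** Suppose that an integer polynomial $Q$ works for all families over $\mathbb P^1_{\mathbb C}$, and put $\Phi=Q-P_n(u)$. Taking degrees gives $\int_X\Phi(T_f,E)=0$ for all such families.

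Let $Y$ be a smooth projective complex variety of dimension $n+1$, with bundles $E_i$ and a very ample class $x$. Let $s$ be the class of a point of $\mathbb P^1$. A general pencil in $|kx|$ gives
$$\int_{Y\times\mathbb P^1}(kx+s)\,\Phi\big(T_Y-\mathcal O(kx+s),E\big)=0\qquad(k\ge1).$$
The left side is a polynomial in $k$, whose value at $k=0$ is $\int_Y\Phi(T_Y,E)$. So this number is zero.

The Chern numbers of such pairs $(Y,E)$ are linearly independent, as is classical: products of projective spaces with sums of line bundles suffice. Hence $\Phi=0$, and $u$ is $n$-integral. ∎

**Theorem 1.** After decomposing $X$, we may assume that $E$ has constant rank. The element $u=d_nE$ is $n$-integral [Pa, §2], so Theorem 2 applies. The exact denominator of $\mathrm{td}_{n+1}$ is $d_n$ [Hi, Lemma 1.7.3]. By the converse in Theorem 2, no smaller exponent works even for $E=\mathcal O_X$. ∎

**Corollary 3.** Take $u=12\sum_{j=0}^n(-1)^jj\,\Lambda^jT^\vee$. Modulo $c_{n+1}(T)$, the identity of characteristic classes used in [EF, §8.3] reads $P_n(u)=-c_1c_n$. So
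$$P_n(u)=-c_1c_n+\kappa\,c_{n+1}\quad\text{for some }\kappa\in\mathbb Q.$$
Evaluate this on $\mathbb P^{n+1}$ with $T=T_{\mathbb P^{n+1}}-1$. The Euler characteristic of $\Lambda^jT^\vee$ is $(-1)^j(j+1)$. So Hirzebruch–Riemann–Roch gives
$$4n(n+1)(n+2)=-(n+2)\binom{n+2}{2}+\kappa\,(n+2).$$
Hence $\kappa\in\mathbb Z$, and $u$ is $n$-integral.

Apply Theorem 2 with the frame $(T_{X/S},0)$, for which $c_{n+1}$ is trivial. This gives the first isomorphism. The second follows from the first Chern class isomorphism and the projection formula [EF, §2.4.6]. ∎
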